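\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rank}{\mathcal R}
\newcommand{\Exp}{\mathcal P}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\allowdisplaybreaks[1]

\title[Critical exponents of Sobolev martingale spaces]%
{Complemented Hilbert subspaces and critical exponents of Sobolev martingale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
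Let \(L^1_W\) be the Sobolev martingale space determined by a space \(W\) of \(m\times k\) matrices. Pham proved that it has the Dunford--Pettis property exactly when the rank-one matrices span \(W\), and asked which \(W\) allow a complemented copy of \(\ell^2\). We answer this for every \(W\): such a copy exists if and only if some norm on \(\R^k\) is uniformly convex of power type \(2\) relative to a nonzero functional on \(W\). We also show that a failure of the Dunford--Pettis property is always witnessed by an operator into some \(\ell^p\), \(p<\infty\). We characterize the critical exponent and show that it is unbounded as \(W\) varies. For \(k=2\) we compute the exact range of \(p\) from the Kronecker form of \(W\). For \(W\ne0\), we prove that \(L^1_W\) is isomorphic to \(L^1\) only when the constraint is trivial. Finally, for every \(s\ge1\), all operators from \(W^{s,1}(\T^2)\) to \(\ell^p\) are completely continuous if and only if \(p<3\). The previously known range was \(p\le201/100\).
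\end{abstract}

\maketitle

\section{Introduction}

Gradients of functions in \(W^{1,1}(\T^n)\) form a subspace of a vector-valued \(L^1\) space, cut out by a condition that looks the same at every point and every scale. The Sobolev martingales of Ayoush, Stolyarov and Wojciechowski \cite{ASW}, which build on work of Janson \cite{Janson}, keep this feature and replace the differential condition by a finite-dimensional one. At every vertex of a tree, the increments must form a matrix in a given space \(W\). One would like to read the Banach-space properties of the resulting space \(L^1_W\) from \(W\).

Kazaniecki and Lechner \cite{KL} found \(L^1\), \(H^1\) and \(L^1\oplus H^1\) among these spaces. Pham \cite{P1} asked which constraints give the Dunford--Pettis property and which give a complemented Hilbert subspace. The first question is settled in \cite{P1} by a rank-one criterion. The second is treated there through examples. One of them, a Jordan-type constraint, has no complemented \(\ell^2\), although an operator into \(\ell^4\) shows that it fails the Dunford--Pettis property.

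We answer the second question and place both answers on one scale, indexed by the target space \(\ell^p\). The sharp exponent in the Jordan example turns out to be \(3\). The same number is the sharp exponent for the classical Sobolev spaces in the plane (Theorem~\ref{thm:plane}).

\subsection{A scale of Dunford--Pettis properties}

All spaces are real and all operators are bounded. Recall that an operator is \emph{completely continuous} when the image of each weakly null sequence tends to zero in norm. The \emph{Dunford--Pettis property} (DPP) of \(X\) requires this of all weakly compact operators on \(X\). Put
\[
 \Exp(X)=\{p\in[2,\infty):\text{ some operator }X\to\ell^p\text{ is not completely continuous}\}.
\]
This set is an isomorphic invariant, and it can only shrink on passing to a complemented subspace. It is empty if \(X\) has the DPP. On the spaces studied here, an operator is completely continuous as soon as its restriction to a certain Hilbert space is compact \cite{P1,P2}. By Pitt's theorem, nothing is lost by excluding \(p<2\).

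\section{The spaces and the admissible functionals}
\label{sec:model}

We follow the notation of \cite{P1}. Let \(\mu\) be the uniform product measure on \(\Omega=\{1,\ldots,m\}^{\mathbb N}\), \(m\ge2\). The first \(n\) digits generate \(\F_n\), with conditional expectation \(\E_n\). Let \(V_m\subset\R^m\) be the hyperplane orthogonal to \(\mathbf 1=(1,\ldots,1)\). An element \(w\in V_m\otimes\R^k\) is a matrix with rows \(w_1,\ldots,w_m\in\R^k\) adding up to zero.

Let \(f\in L^1(\Omega;\R^k)\), and let \(Q\) be an atom of \(\F_{n-1}\). The values of \(\E_nf-\E_{n-1}f\) on the children \(Q_1,\ldots,Q_m\) form such a matrix. We regard it as the value on \(Q\) of an \(\F_{n-1}\)-measurable function \(D_nf\). For a subspace \(W\subset V_m\otimes\R^k\), set
\[
 L^1_W=\{f\in L^1(\Omega;\R^k): D_nf\text{ takes values in }W\text{ for all }n\ge1\}.
\]
A \emph{block} on \((a,b]\) is an \(\F_b\)-measurable \(u\in L^1_W\) with \(\E_au=0\). Blocks on \((a,b]\) are stable under multiplication by \(\F_a\)-measurable scalars. Write \(\Rank(W)\) for the span of the rank-one matrices in \(W\). We use three results of Pham.

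\begin{itemize}
\item[(P1)] Complemented reflexive subspaces of \(L^1_W\) are Hilbertian, and \(\ell^2\) embeds complementably if and only if \(2\in\Exp(L^1_W)\) \cite[Theorem~4.3]{P1}.
\item[(P2)] A uniformly integrable family of blocks can be approximated uniformly in \(L^1\) by an \(L^\infty\)-bounded family of blocks on the same intervals. If an operator \(A\) on \(L^1_W\) is not completely continuous, then \(\inf_j\norm{Au_j}>0\) for some \(L^\infty\)-bounded blocks \(u_j\) on successive disjoint intervals \cite[Lemma~4.1 and Section~5]{P1}.
\item[(P3)] \(L^1_W\) has the DPP if and only if \(\Rank(W)=W\) \cite[Theorem~5.2]{P1}.
\end{itemize}

\begin{definition}
For \(\phi\in W^*\) let \(T_\phi f=(\phi(\E D_nf))_{n\ge1}\). We call \(\phi\) \emph{\(p\)-admissible} if \(T_\phi\) is bounded from \(L^1_W\) to \(\ell^p\).
\end{definition}

These are the detecting operators of \cite{P1}. We shall compare admissibility with the following condition on a norm \(B\) on \(\R^k\):
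\begin{equation}
 \tag{\(\mathrm C_p\)}
 \frac1m\sum_{i=1}^mB(x+w_i)\ge\bigl(B(x)^p+\abs{\phi(w)}^p\bigr)^{1/p}
 \qquad(x\in\R^k,\ w\in W).
\end{equation}
Put
\[
 S(x,w)=\frac1m\sum_i\abs{x+w_i},\qquad
 \Delta_B(x,w)=\frac1m\sum_iB(x+w_i)-B(x).
\]
For \(a\ge b\ge0\), the difference \(a^p-b^p\) is comparable to \(a^{p-1}(a-b)\). Hence a multiple of \(B\) satisfies \((\mathrm C_p)\) if and only if
\begin{equation}
 \label{eq:defect}
 \abs{\phi(w)}^p\lesssim S(x,w)^{p-1}\Delta_B(x,w).
\end{equation}

\subsection{Main results}

\begin{enumerate}
\item \textbf{Complemented Hilbert subspaces.} The space \(L^1_W\) contains a complemented \(\ell^2\) if and only if \((\mathrm C_2)\) holds for some norm and some \(\phi\ne0\) (Theorem~\ref{thm:hilbert}). Smooth norms do not suffice when \(k\ge3\) (Proposition~\ref{prop:hankel}).
\item \textbf{The critical exponent.} The DPP of \(L^1_W\) is equivalent to \(\Exp(L^1_W)=\emptyset\). The infimum of \(\Exp(L^1_W)\) is the infimum of the exponents for which \((\mathrm C_p)\) can hold with \(\phi\ne0\) (Theorem~\ref{thm:exponent}). It takes arbitrarily large finite values (Proposition~\ref{prop:large}).
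\item \textbf{Two coordinates.} For \(k=2\), the set \(\Exp(L^1_W)\) is empty, or \([2,\infty)\), or \([2+\frac1{r-1},\infty)\) for an integer \(r\ge2\). The Kronecker form of \(W\) decides which (Theorem~\ref{thm:kronecker}).
\item \textbf{Isomorphism with \(L^1\).} For \(W\ne0\), we have \(L^1_W\simeq L^1\) if and only if \(W=V_m\otimes E\) for a subspace \(E\subset\R^k\) (Theorem~\ref{thm:L1}).
\item \textbf{Sobolev spaces in the plane.} For all \(s\ge1\), \(\Exp(W^{s,1}(\T^2))=[3,\infty)\) (Theorem~\ref{thm:plane}).
\end{enumerate}

For \(k\ge3\) the criteria in (1) and (2) ask for the existence of a norm. We do not reduce them to a finite algebraic test, and we do not know whether the critical exponent is always attained.

\section{Nonisomorphism with \texorpdfstring{\(L^1\)}{L1}}

Nonisomorphism with \(L^1\) was proved by Speckhofer \cite{Speckhofer} for the even Haar levels, and by Pham \cite[Proposition~3.1]{P1} under the second structural condition of \cite{ASW}. Like them, we use Kislyakov's obstruction \cite{Kislyakov}, an operator into a Hilbert space that is not \(2\)-summing. A different operator makes the structural condition unnecessary.

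\begin{theorem}
\label{thm:L1}
Let \(W\ne0\), and let \(E\subset\R^k\) be spanned by the rows of its elements. If \(W=V_m\otimes E\), then \(L^1_W\simeq L^1\). Otherwise some operator \(L^1_W\to\ell^2\) is not absolutely \(2\)-summing, and \(L^1_W\) is not isomorphic to a complemented subspace of an \(L^1\) space.
\end{theorem}

\begin{proof}
In the first case \(L^1_W=L^1(\Omega;E)\oplus E^\perp\). In the second case put
\[
 E_i=\{a\in\R^k:(me_i-\mathbf 1)\otimes a\in W\}\subset E .
\]
The vectors \(me_i-\mathbf 1\) span \(V_m\), so \(E_i\ne E\) for some \(i\). Fix this \(i\) and a unit vector \(\zeta\in E\) orthogonal to \(E_i\). Define \(Tf=(\langle\zeta,\int_{Q_i}f\rangle)_Q\), where \(Q\) runs over the atoms of all generations.

The tuple \((\int_{Q_j}f)_{j=1}^m\) belongs to the linear space \(\widetilde W=\{(x+w_j)_j:x\in\R^k,\ w\in W\}\). If \(z\in\widetilde W\) and \(z_j=0\) for all \(j\ne i\), then \(z_i\in E_i\). By linear algebra, \(\abs{\langle\zeta,z_i\rangle}\le C\sum_{j\ne i}\abs{z_j}\) on \(\widetilde W\). Therefore
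\[
 \norm{Tf}_2^2\le C\sum_Q\sum_{j\ne i}\int_{Q_i}\abs f\int_{Q_j}\abs f\le C\norm f_1^2,
\]
because the rectangles \(Q_i\times Q_j\) are pairwise disjoint.

Since \(\zeta\in E\), there are \(w\in W\) and \(j\) with \(\langle\zeta,w_j\rangle\ne0\). The functions \(h_Q=\mu(Q)^{-1/2}\sum_lw_l\mathbf 1_{Q_l}\) are orthogonal and bounded in \(L^2\), hence weakly \(2\)-summable in \(L^1_W\). The coordinate of \(Th_Q\) indexed by \(Q_j\) is \(m^{-2}\mu(Q)^{1/2}\langle\zeta,w_j\rangle\). Thus \(\sum_Q\norm{Th_Q}_2^2=\infty\), and \(T\) is not \(2\)-summing. Grothendieck's theorem \cite{DJT} gives the last assertion.
\end{proof}

\section{Reduction to a single functional}

An arbitrary operator may mix many levels and treat different vertices differently. A vector version of the Riesz products in \cite[Lemma~5.1]{P1} shows that this freedom gains nothing.

\begin{proposition}
\label{prop:reduction}
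Let \(2\le p<\infty\). Then \(p\in\Exp(L^1_W)\) if and only if some nonzero \(\phi\in W^*\) is \(p\)-admissible.
\end{proposition}

\begin{proof}
If \(\phi(w)=1\), then \(T_\phi\) sends the weakly null functions \(t\mapsto w_{t_j}\) to the unit vectors. This proves one direction.

For \(\xi\in\R^m\) write \(\xi w=\sum_i\xi_iw_i\). Let \(U\subset V_m\otimes\R^m\) be spanned by the matrix with rows \(e_i-\mathbf 1/m\). Blocks in \(L^1_U\) take values in \(V_m\). Since \((e_i-\mathbf 1/m)w=w_i\), the map \(\xi\mapsto\xi w\) sends them to blocks in \(L^1_W\) whenever \(w\in W\).

Suppose \(A:L^1_W\to\ell^p\) is not completely continuous, and take blocks \(u_j\) from (P2). Expanding their local differences in a basis \((w^q)\) of \(W\) gives \(u_j=\sum_q\xi^{j,q}w^q\). The \(\xi^{j,q}\) are blocks in \(L^1_U\), bounded in \(L^2\) by orthogonality. For some \(q\), the norms \(\norm{A(\xi^{j,q}w^q)}\) stay away from zero along a subsequence. Apply (P2) in \(L^1_U\) and rescale. We obtain successive blocks \(\xi^j\in L^1_U\) with
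\[
 \abs{\xi^j}\le1/m,\qquad\inf_j\norm{A(\xi^jw^q)}>0 .
\]
Let \(z_j^*\) be a unit functional norming \(A(\xi^jw^q)\). After passing to a subsequence, the functionals \(w\mapsto z_j^*A(\xi^jw)\) converge to some \(\phi\ne0\) in \(W^*\).

Let \(f\in L^1_W\) depend on the first \(N\) digits. For \(J\ge0\) and \(\sigma\in\{-1,1\}^N\), define
\[
 F_\sigma=\sum_{i_1,\ldots,i_N}f(i_1,\ldots,i_N)
       \prod_{n=1}^N\Bigl(\frac1m+\sigma_n\xi^{J+n}_{i_n}\Bigr).
\]
Each product is nonnegative, and successive conditioning shows that its integral is \(m^{-N}\). Hence \(\norm{F_\sigma}_1\le\norm f_1\). Each factor sums to one over its index \(i_n\). Expanding \(f\) into martingale differences therefore gives
\[
 F_\sigma=\E f+\sum_{n=1}^N\sigma_n\sum_{i_1,\ldots,i_{n-1}}
   \Bigl[\prod_{l<n}\Bigl(\frac1m+\sigma_l\xi^{J+l}_{i_l}\Bigr)\Bigr]
   \xi^{J+n}D_nf(i_1,\ldots,i_{n-1}).
\]
The bracket is measurable at the start of the block \(\xi^{J+n}\), so \(F_\sigma\in L^1_W\). The formula also gives \(\E_\sigma[\sigma_nF_\sigma]=\xi^{J+n}\,\E D_nf\).

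For a scalar function \(g\) of the signs, Bessel's inequality and \(p\ge2\) yield \(\sum_n\abs{\E_\sigma[\sigma_ng]}^p\le\E_\sigma\abs g^p\). Applying this to each coordinate of \(AF_\sigma\), we get
\[
 \sum_{n=1}^N\norm{A(\xi^{J+n}\,\E D_nf)}_p^p\le\norm A^p\norm f_1^p .
\]
Letting \(J\to\infty\) gives \(\norm{T_\phi f}_p\le\norm A\norm f_1\). Such \(f\) are dense, so \(\phi\) is \(p\)-admissible.
\end{proof}

In particular, a \(p\)-admissible functional vanishes on \(\Rank(W)\). Indeed, its restriction is \(p\)-admissible for \(\Rank(W)\), and (P3) applies to that constraint.

\begin{lemma}[Change of coordinates]
\label{lem:morphism}
Let \(W'\subset V_{m'}\otimes\R^{k'}\). Let \(L:V_m\to V_{m'}\) and \(M:\R^k\to\R^{k'}\) be linear maps with \((L\otimes M)W\subset W'\). If \(\phi\) is \(p\)-admissible for \(W'\), then \(\phi\circ(L\otimes M)\) is \(p\)-admissible for \(W\).
\end{lemma}

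\begin{proof}
Extend \(L\) by \(L\mathbf 1=0\). Its matrix then has zero row and column sums. Fix \(\epsilon>0\) such that all \(P_{ji}=1/m+\epsilon L_{ji}\) are nonnegative. We have \(\sum_iP_{ji}=1\), and the average of \(P_{ji}\) over \(j\) is \(1/m\). For \(\F_N\)-measurable \(f\in L^1_W\), put
\[
 F(j_1,\ldots,j_N)=\sum_{i_1,\ldots,i_N}Mf(i_1,\ldots,i_N)\prod_nP_{j_ni_n}.
\]
Then \(\norm F_1\le\norm M\norm f_1\). The values of \(D_nF\) are averages of values of \(\epsilon(L\otimes M)D_nf\), and these two functions have the same expectation. Thus \(F\in L^1_{W'}\) and \(T_\phi F=\epsilon T_{\phi\circ(L\otimes M)}f\).
\end{proof}

We may therefore speak of admissibility, and of \(\Exp(L^1_W)\), for any space \(W\) of real \(d\times k\) matrices. The result does not depend on the injection \(\R^d\to V_m\) used to place \(W\) on a tree. In computations we take \(m=2d\) and list each row with both signs.

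\section{A convexity criterion for complemented Hilbert subspaces}

We construct norms by minimizing over martingales. This is the method of Pisier's renorming theorem \cite{Pisier} and of its complex analogue \cite{DGT}. A related construction of support functions appears in \cite[Section~4.1]{P2}. Since \(L^1_W\) is a linear space, the minimum is convex in every direction of \(\R^k\), including those that \(W\) does not allow as increments.

\begin{lemma}[Norms at a fixed scale]
\label{lem:bellman}
Suppose \(\norm{T_\phi:L^1_W\to\ell^p}\le1/2\), and let \(p'=p/(p-1)\). For each \(N\ge1\) there is a norm \(B_N\) with \(\abs x/2\le B_N(x)\le\abs x\) and
\begin{equation}
 \label{eq:scale}
 2\Delta_{B_N}(x,w)\ge N^{-1/p'}\abs{\phi(w)}-\abs x/N
 \qquad(x\in\R^k,\ w\in W).
\end{equation}
\end{lemma}

\begin{proof}
Put \(c=N^{-1/p'}\). For \(0\le j\le N\) let
\[
 G_j(x)=\inf\Bigl\{\norm f_1-c\sum_{n\le j}(T_\phi f)_n:
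        f\in L^1_W,\ \E_jf=f,\ \E f=x\Bigr\}.
\]
By H\"older's inequality the subtracted term is at most \(\norm f_1/2\), so \(\abs x/2\le G_j(x)\le\abs x\). Adding and scaling competitors shows that \(G_j\) is sublinear. Taking the first increment to be \(w\) and attaching a competitor at each child gives
\[
 G_{j+1}(x)\le\frac1m\sum_iG_j(x+w_i)-c\phi(w).
\]
Average over \(0\le j<N\). The function \(G=N^{-1}\sum_{j<N}G_j\) satisfies \(\Delta_G(x,w)\ge c\phi(w)-\abs x/N\). Set \(B_N(x)=(G(x)+G(-x))/2\). Then \(2\Delta_{B_N}(x,w)=\Delta_G(x,w)+\Delta_G(-x,-w)\). Both terms are nonnegative, and one of them is at least the right side of \eqref{eq:scale}.
\end{proof}

\begin{theorem}
\label{thm:hilbert}
For \(\phi\in W^*\), the following are equivalent.
\begin{enumerate}
\item The functional \(\phi\) is \(2\)-admissible.
\item There is a norm \(B\) on \(\R^k\) such that, for every \(w\in W\),
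\begin{equation}
 \label{eq:hessian}
 \sum_i\partial_{w_i}^2B\ge\frac{\phi(w)^2}{\abs x}
\end{equation}
in the sense of distributions on \(\R^k\setminus\{0\}\).
\item Some norm on \(\R^k\) satisfies \((\mathrm C_2)\).
\end{enumerate}
The space \(L^1_W\) contains a complemented copy of \(\ell^2\) if and only if these conditions hold for some \(\phi\ne0\). If they hold for no such \(\phi\), all its complemented reflexive subspaces are finite-dimensional.
\end{theorem}

\begin{proof}
All three conditions are invariant under rescaling \(\phi\).

Assume (1). By Lemma~\ref{lem:bellman}, for each \(t>0\),
\[
 2N\Delta_{B_N}(x,tN^{-1/2}w)\ge t\abs{\phi(w)}-\abs x .
\]
A subsequence of \((B_N)\) converges locally uniformly to a norm \(B\). Integrate against a test function, move the differences onto it, and use \(\sum_iw_i=0\). The left side converges in distributions to the nonnegative measure \(t^2m^{-1}\sum_i\partial_{w_i}^2B\). The absolutely continuous part of \(m^{-1}\sum_i\partial_{w_i}^2B\) therefore has density at least
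\[
 \sup_{t\in\mathbb Q,\ t>0}\frac{t\abs{\phi(w)}-\abs x}{t^2}=\frac{\phi(w)^2}{4\abs x}.
\]
Thus \(4mB\) satisfies (2).

Assume (2), and let \(B_\epsilon\) be a mollification of \(B\) at radius \(\epsilon\). Then \(\sum_i\partial_{w_i}^2B_\epsilon(x)\ge\phi(w)^2/(\abs x+\epsilon)\) everywhere. If \(\xi\in\R^m\), \(\abs\xi\le1/m\), and \(\bar\xi\) is the mean of its coordinates, then
\begin{equation}
 \label{eq:simplex}
 x+\xi w=\sum_i\Bigl(\frac1m+\xi_i-\bar\xi\Bigr)(x+w_i)
\end{equation}
is a convex combination. In particular its length is at most \(mS\), where \(S=S(x,w)\). On this ball, the Laplacian of \(\xi\mapsto B_\epsilon(x+\xi w)\) is thus at least \(\phi(w)^2/(mS+\epsilon)\). The mean of this function over the boundary sphere is then at least
\[
 B_\epsilon(x)+\frac{\phi(w)^2}{2m^3(mS+\epsilon)} .
\]
By \eqref{eq:simplex} and convexity, the same mean is at most \(m^{-1}\sum_iB_\epsilon(x+w_i)\). Letting \(\epsilon\to0\) gives \eqref{eq:defect} with \(p=2\), hence (3).

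For any \(p\), condition \((\mathrm C_p)\) and Minkowski's inequality give
\begin{equation}
 \label{eq:telescope}
 \bigl(\E B(\E_nf)\bigr)^p\ge\bigl(\E B(\E_{n-1}f)\bigr)^p+\abs{(T_\phi f)_n}^p .
\end{equation}
Summing over \(n\) shows that \(\phi\) is \(p\)-admissible. In particular (3) implies (1). The last two assertions follow from (P1) and Proposition~\ref{prop:reduction}.
\end{proof}

The general witness for (P3) in \cite{P1} is a weakly compact operator into \(c_0\). The next theorem replaces the target by \(\ell^p\) and identifies the critical exponent.

\begin{theorem}
\label{thm:exponent}
The set \(\Exp(L^1_W)\) is empty if and only if \(\Rank(W)=W\), that is, if and only if \(L^1_W\) has the DPP. Moreover,
\[
 \inf\Exp(L^1_W)=\inf\{p\ge2:(\mathrm C_p)\text{ holds for some norm and some }\phi\ne0\}.
\]
\end{theorem}

\begin{proof}
If \(\Rank(W)=W\), use (P3). Otherwise choose \(\phi\ne0\) vanishing on \(\Rank(W)\), and let \(B\) be the Euclidean norm. Equality in the triangle inequality shows that \(\Delta_B(x,w)=0\) forces \(w\) to have rank at most one, so \(\phi(w)=0\). Both functions are continuous and semialgebraic on the compact semialgebraic set \(\{S=1\}\). The {\L}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR} gives \(\abs\phi^p\lesssim\Delta_B\) there for some finite \(p\ge2\). By homogeneity this is \eqref{eq:defect}. By \eqref{eq:telescope} and Proposition~\ref{prop:reduction}, condition \((\mathrm C_p)\) with \(\phi\ne0\) always implies \(p\in\Exp(L^1_W)\).

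It remains to show that a \(p\)-admissible \(\phi\) satisfies \((\mathrm C_{p(1+\epsilon)})\) for every \(\epsilon>0\). Normalize \(\phi\) as in Lemma~\ref{lem:bellman} and put \(B=\sum_{j\ge0}2^{-j\epsilon}B_{2^j}\). Suppose \(S(x,w)=1\) and \(b=\abs{\phi(w)}>0\). Then \(\abs x\le1\) and \(b\lesssim1\). The least \(N=2^j\) with \(N^{1/p}b\ge2\) satisfies \(N\lesssim b^{-p}\). By \eqref{eq:scale}, \(2\Delta_{B_N}(x,w)\ge1/N\). Hence \(\Delta_B(x,w)\gtrsim b^{p(1+\epsilon)}\), as required in \eqref{eq:defect}.
\end{proof}

\section{Examples and exact exponents}

\subsection{Jordan constraints}

Let \(H_r\) be the space of \(r\times2\) Hankel matrices with rows
\[
 w_l=(u_l,u_{l+1}),\qquad0\le l<r .
\]
Let \(J_r\subset H_r\) be given by \(u_r=0\). The Jordan-type constraint of \cite{P1} is \(J_2\). We use \(u_l\) also for the corresponding functional.

\begin{proposition}
\label{prop:jordan}
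Let \(r\ge2\). If \(\phi=\sum_{l=j}^{r-1}c_lu_l\), with \(c_j\ne0\), is \(p\)-admissible for \(J_r\), then \(jp\ge2r-1\). The functional \(u_{r-1}\) is \(p\)-admissible for \(p=(2r-1)/(r-1)\). Consequently
\[
 \Exp(L^1_{J_r})=\Bigl[2+\frac1{r-1},\infty\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of the lower bound]
Normalize \(\phi\) as in Lemma~\ref{lem:bellman}. For small \(\delta>0\), take \(N=\lceil\delta^{1-2r}\rceil\) and \(B=B_N\). For \(t\in[1,2]\) put
\[
 x=(t,\delta),\qquad u_l=2^{-r}\delta^lt^{r-1-l}\quad(0\le l<r).
\]
Then \(\abs{\phi(w)}\gtrsim\delta^j\), uniformly in \(t\). For \(l<r-1\), the row \(w_l\) equals \((u_l/t)x\) with \(0<u_l/t\le1\), so the pair \(\pm w_l\) contributes nothing to \(\Delta_B\). The last row is \((b,0)\), where \(b=2^{-r}\delta^{r-1}\). Thus
\[
 2r\Delta_B(x,w)=\beta(t+b)+\beta(t-b)-2\beta(t),\qquad
 \beta(t)=B(t,\delta)-tB(1,0).
\]
The function \(\beta\) is convex and \(\abs\beta\le\delta\) on \([0,\infty)\), so it is \(4\delta\)-Lipschitz on \([1/2,3]\). The integral of the second difference over \([1,2]\) is therefore at most \(8\delta b^2\). For some \(t\) we get \(\Delta_B(x,w)\lesssim\delta^{2r-1}\). Now \eqref{eq:scale} gives \(\delta^j\lesssim N^{1/p'}\delta^{2r-1}\lesssim\delta^{(2r-1)/p}\). Let \(\delta\to0\).
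\end{proof}

To reach the endpoint, we replace the expected norm of the martingale by a quantity that is quadratic in its law.

\begin{proof}[Proof of the endpoint estimate]
Let \(f\in L^1_{J_r}\) with \(\norm f_1\le1\). Primes denote an independent copy, and \(\wedge\) is the determinant in \(\R^2\). Set
\[
 a_n=\E\E'\abs{\E_nf\wedge(\E_nf)'}\le1 .
\]
Fix \(n\) and write \(x=\E_{n-1}f\) and \(w=D_nf\). Jensen's inequality in the primed variable and the identity \(\abs{A+C}+\abs{A-C}=2\max(\abs A,\abs C)\) give
\begin{equation}
 \label{eq:area}
 a_n-a_{n-1}\ge\frac1r\,\E\E'\sum_l\bigl(\abs{w_l\wedge x'}-\abs{x\wedge x'}\bigr)_+ .
\end{equation}

Let \(G\) be the event that \(x\ne0\) and \(\max_l\abs{w_l}\le2\abs x\). Off \(G\), the Euclidean defect \(\Delta_{\abs{\,\cdot\,}}(x,w)\) is at least \(\max_l\abs{w_l}/(2r)\). The expectations of these defects telescope. Hence the numbers \(\E[\abs{u_{r-1}}\mathbf 1_{G^c}]\) have sum at most \(2r\) over all levels.

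On \(G\), write \(x=\pm\rho(\cos\theta,\sin\theta)\) with \(\rho>0\) and \(\abs\theta\le\pi/2\). Put
\[
 v_l=u_l/\rho,\qquad h=\rho^{-2}\max_l\abs{x\wedge w_l},\qquad
 I=[\theta-h/12,\theta+h/12].
\]
Then \(\abs{v_l}\le2\) and \(\abs{v_{l+1}\cos\theta-v_l\sin\theta}\le h\) for \(0\le l<r\). Since \(v_r=0\), the last of these inequalities gives \(\abs{\theta v_{r-1}}\lesssim h\). Iterating the others gives \(\abs{v_{r-1}}\lesssim\abs\theta^{r-1}+h\) for \(\abs\theta\le\pi/4\), and this bound is trivial for larger \(\abs\theta\). Let \(0<\delta\le1\). Use the first bound if \(\abs\theta\ge\delta\) and the second otherwise, to get
\[
 \abs{v_{r-1}}\lesssim\delta^{r-1}+\min\Bigl(1,\frac h{\abs\theta+\delta}\Bigr)
 \lesssim\delta^{r-1}+\int_I\frac{d\alpha}{\abs\alpha+\delta}.
\]
With \(g(\alpha)=\E[\rho\,\mathbf 1_G\mathbf 1_I(\alpha)]\), the Cauchy--Schwarz inequality yields
\begin{equation}
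 \label{eq:jordan}
 \E[\abs{u_{r-1}}\mathbf 1_G]\lesssim\delta^{r-1}+\delta^{-1/2}\norm g_{L^2(\R)} .
\end{equation}

On \(G\times G'\), the row attaining \(h\) contributes at least \(\rho\rho'(h-3\abs{\theta-\theta'})_+\) to the sum in \eqref{eq:area}. If \(h\ge h'\) and \(I\) meets \(I'\), then \(\abs{\theta-\theta'}\le h/6\). The contribution is then at least \(\rho\rho'h/2\ge3\rho\rho'\abs{I\cap I'}\). By symmetry,
\[
 \norm g_2^2=\E\E'\bigl[\rho\rho'\mathbf 1_{G\times G'}\abs{I\cap I'}\bigr]
 \le r(a_n-a_{n-1}).
\]
Take \(\delta=(a_n-a_{n-1})^{1/(2r-1)}\) in \eqref{eq:jordan}, or let \(\delta\to0\) if this number is zero. We obtain \(\E[\abs{u_{r-1}}\mathbf 1_G]\lesssim(a_n-a_{n-1})^{1/p}\) for \(p=(2r-1)/(r-1)\), and the \(p\)-th powers telescope. Thus \(u_{r-1}\) is \(p\)-admissible. Proposition~\ref{prop:reduction} gives the formula for \(\Exp(L^1_{J_r})\).
\end{proof}

In particular, the spaces \(L^1_{J_r}\), \(r\ge2\), are pairwise nonisomorphic.

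\subsection{All constraints with two coordinates}

For \(k=2\), the two columns define a pencil of linear maps \(W\to V_m\). The real Kronecker--Weierstrass theorem \cite[Chapter~XII]{Gantmacher} gives decompositions \(V_m=\bigoplus V^\alpha\) and \(W=\bigoplus W^\alpha\) with \(W^\alpha\subset V^\alpha\otimes\R^2\). In suitable coordinates on \(V^\alpha\) and on \(\R^2\), depending on \(\alpha\), each nonzero \(W^\alpha\) is one of the following:
\begin{itemize}
\item[(K1)] \(H_r\), with \(r\ge1\);
\item[(K2)] \(\{w\in H_r:u_0=u_r=0\}\), with \(r\ge2\);
\item[(K3)] \(\{(u,Cu):u\in\R^d\}\), where \(C\) has no real eigenvalue;
\item[(K4)] \(J_r\), with \(r\ge1\).
\end{itemize}

\begin{theorem}
\label{thm:kronecker}
Let \(k=2\). The space \(L^1_W\) contains a complemented \(\ell^2\) if and only if \(W\) has a summand of type \textup{(K2)} or \textup{(K3)}, and then \(\Exp(L^1_W)=[2,\infty)\). Suppose there is no such summand. If some \(J_r\) with \(r\ge2\) occurs, then \(\Exp(L^1_W)=[2+\frac1{r-1},\infty)\) for the largest such \(r\). Otherwise \(L^1_W\) has the DPP.
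\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:morphism} to the inclusions of the \(V^\alpha\) and to the projections onto them. A functional is \(p\)-admissible exactly when all its restrictions to the \(W^\alpha\) are. Hence \(\Exp(L^1_W)\) is the union of the corresponding sets for the summands.

The spaces \(H_r\) are spanned by the rank-one matrices with \(u_l=t^l\), and \(J_1\) is spanned by one rank-one matrix. By (P3) they contribute nothing. Summands (K2) and (K3) contain no rank-one matrix. For these, compactness gives \(\sum_i\partial_{w_i}^2\abs x\gtrsim\abs w^2/\abs x\), so every functional is \(2\)-admissible by Theorem~\ref{thm:hilbert}. Proposition~\ref{prop:jordan} covers the remaining summands. Now use (P1) and Theorem~\ref{thm:exponent}.
\end{proof}

\subsection{Smooth norms do not suffice}

A multiple of the Euclidean norm satisfies \eqref{eq:hessian} exactly when \(\abs{\phi(w)}\) is at most a constant times the distance from \(w\) to the cone of all rank-one matrices. One might expect this algebraic condition to characterize the existence of a complemented \(\ell^2\). It does not. Let
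\[
 W_{\mathrm T}=\left\{\begin{pmatrix}a&b&c\\ b&c&0\\ c&0&0\end{pmatrix}:a,b,c\in\R\right\},
\]
a constraint that can be placed on the \(4\)-ary tree.

\begin{proposition}
\label{prop:hankel}
The space \(L^1_{W_{\mathrm T}}\) contains a complemented \(\ell^2\). However, no norm of class \(C^2\) away from the origin satisfies \eqref{eq:hessian} for any \(\phi\ne0\).
\end{proposition}

\begin{proof}
Take \(x=(a,b,c)=(1,t,t^2)\) and let \(t\to0\). Each row is within \(O(t^3)\) of a multiple of \(x\), and the Hessian of a norm at \(x\) annihilates \(x\). For a \(C^2\) norm, the left side of \eqref{eq:hessian} is therefore \(O(t^6)\). Since \(\phi(w)^2\gtrsim t^4\), the second assertion follows.

For the first, take \(\phi=c\). The function \(g(y,z)=(y^4+z^2)^{1/2}\) is convex, and it is Lipschitz on \([-1,1]^2\). On the cone \(\abs{x_1},\abs{x_2}<x_0\), put \(G(x)=x_0g(x_1/x_0,x_2/x_0)\). Extend \(G\) to a sublinear function on \(\R^3\) as the supremum of its supporting linear functionals. We claim that a multiple of the norm \(\abs x+G(x)+G(-x)\) satisfies \eqref{eq:hessian}. All three terms are convex, so it is enough to bound their Hessians from below almost everywhere.

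The rank-one matrices in \(W_{\mathrm T}\) have \(b=c=0\). By compactness, the Euclidean term suffices outside the cone and its opposite. By symmetry and homogeneity, we may then assume \(x=(1,y,z)\) with \(\abs y,\abs z<1\). Put
\[
 \epsilon=\max(\abs{b-ya},\abs{c-za},\abs{c-yb}).
\]
The Euclidean term contributes at least a constant times \(\epsilon^2\), which settles the case \(\abs c\le10\epsilon\). Otherwise the bounds \(\abs{c-za}\le\epsilon\) and \(\abs{c-y^2a}\le2\epsilon\) give \(y\ne0\) and \(1/2\le z/y^2\le2\). The second derivative of \(G\) along the row \((b,c,0)\) equals that of \(g\) along \((\eta,\zeta)=(c-yb,-zb)\). This is
\[
 \frac{(y^2\zeta-2yz\eta)^2}{g^3}+\frac{2y^2\eta^2}{g}
 \ge\frac{y^2z^2(c+\eta)^2}{g^3}\gtrsim c^2 .
\]
The claim follows, and Theorem~\ref{thm:hilbert} applies.
\end{proof}

\subsection{No exponent works for all constraints}

\begin{proposition}
\label{prop:large}
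For each \(r\ge2\) there is a constraint \(W\) with \(k=8\) such that \(\emptyset\ne\Exp(L^1_W)\subset[2r-1,\infty)\).
\end{proposition}

\begin{proof}
We add rank-one matrices to \(J_r\) until only its worst functional, \(u_1\), survives. Let \(C_r\) consist of the \(r\times2\) matrices whose second column vanishes in the first and last rows. Both \(H_r\) and \(C_r\) are spanned by rank-one matrices, and
\[
 K:=H_r\cap C_r=\{w\in J_r:u_1=0\}.
\]
A rank-one matrix in \(J_r\) satisfies \(u_l^2=u_{l-1}u_{l+1}\) for \(0<l<r\), so it lies in \(K\).

Let \(\rho_1,\ldots,\rho_8\) be the matrices \(\epsilon_1\epsilon_2\epsilon_3\,zz^{\mathsf T}\), where \(z=(1,\epsilon_1,\epsilon_2,\epsilon_3)\) and \(\epsilon_i=\pm1\). They span the seven-dimensional space of symmetric \(4\times4\) matrices with constant diagonal. Up to scaling, their only linear relation is \(\sum_l\rho_l=0\), and they are the only rank-one matrices in their span. Using Kronecker products, define
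\[
 W=\sum_{l=1}^8M_l\otimes\rho_l,\qquad
 M_1=J_r,\quad M_2=M_3=M_4=H_r,\quad M_5=\cdots=M_8=C_r .
\]
If \(\sum_la_l\otimes\rho_l=0\) with \(a_l\in M_l\), then the \(a_l\) are equal and belong to \(K\). Thus \(\phi(\sum_la_l\otimes\rho_l)=u_1(a_1)\) defines a nonzero functional on \(W\). By the linear relation, its kernel is \(\sum_{l\ge2}M_l\otimes\rho_l\), which is spanned by rank-one matrices.

Conversely, let \(w=\sum_la_l\otimes\rho_l\in W\) have rank one, with \(a_l\in M_l\). Its \(4\times4\) blocks have the form \(y_iz_j^{\mathsf T}\) and are symmetric, so all nonzero \(y_i\) and \(z_j\) are parallel. Hence \(w=a\otimes\rho_q\) for some \(q\) and some rank-one \(a\). It follows that \(a_l=a_q-a\) for all \(l\ne q\), and this common value lies in \(K\). If \(q\ne1\), then \(a_1\in K\). If \(q=1\), then \(a=a_1-a_2\) is a rank-one element of \(J_r\), so \(a\in K\) and again \(a_1\in K\).

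We have shown that \(\Rank(W)=\ker\phi\). By Theorem~\ref{thm:exponent}, \(\Exp(L^1_W)\) is nonempty. If \(p\) belongs to it, then \(\phi\) is \(p\)-admissible, because admissible functionals vanish on \(\Rank(W)\). Since \(\rho_1\) has rank one, Lemma~\ref{lem:morphism} applies to \(a\mapsto a\otimes\rho_1\) and shows that \(u_1\) is \(p\)-admissible for \(J_r\). Proposition~\ref{prop:jordan} gives \(p\ge2r-1\).
\end{proof}

\section{Comparison with Sobolev spaces}

Let \(\T^n=\R^n/\mathbb Z^n\). The failure of the DPP for the homogeneous first-order Sobolev spaces in dimensions \(n\ge2\) was announced by Kazaniecki, Nazarov and Wojciechowski \cite{KNW}. Theorems~1.1 and~1.2 of Pham \cite{P2} show, for every order \(s\ge1\), that \(\Exp(W^{s,1}(\T^n))\) is empty for \(n=1\), equals \((2,\infty)\) for \(n=3\), and equals \([2,\infty)\) for \(n\ge4\). For \(n=2\) they show that the inclusion \(\ell^2\to\ell^p\) does not factor through the space when \(2\le p\le201/100\). We complete the list.

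\begin{theorem}
\label{thm:plane}
For every integer \(s\ge1\), \(\Exp(W^{s,1}(\T^2))=[3,\infty)\).
\end{theorem}

We use \cite[Lemma~2.3]{P2}: an operator on \(W^{s,1}(\T^n)\) is completely continuous if and only if its restriction to \(W^{s,2}(\T^n)\) is compact. By the usual block-basis argument, the inclusion \(\ell^2\to\ell^p\) factors through every noncompact operator from a Hilbert space to \(\ell^p\). So the theorem also says that this inclusion factors through \(W^{s,1}(\T^2)\) precisely when \(p\ge3\).

\subsection{An operator into \texorpdfstring{\(\ell^3\)}{l3}}

We build bounded solutions of a divergence equation one scale at a time, as in \cite[Section~5]{P2} and in the spirit of Bourgain and Brezis \cite{BB}. The exponent \(3\) comes from the use of circular waves and of an explicit correction near the places where they resonate with the field already constructed.

\begin{proof}[Proof that \([3,\infty)\subset\Exp(W^{s,1}(\T^2))\)]
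Fix a nonzero smooth \(\chi:\R^2\to[0,1]\) with compact support in \(\{\abs y<1/2\}\). Integers \(\lambda_j\to\infty\) will be chosen below. At step \(j\), let \(y\in[-1/2,1/2)^2\) represent \(\lambda_jx\) modulo \(\mathbb Z^2\), and put
\[
 \omega=\lambda_j\abs y^2/2,\qquad g_j(x)=\chi(y)\cos(\omega)\,y .
\]
We show that \(Au=(\int g_j\cdot\nabla u)_j\) is bounded from \(W^{1,1}(\T^2)\) to \(\ell^3\).

Let \(C_0=\frac{3\pi}2\norm{\nabla\chi}_\infty\). Consider sequences with \(\abs{c_j}\le1/3\) and \(C_0\sum_j\abs{c_j}^{3/2}\le1/2\). Starting from \(z_0=0\), we construct smooth fields \(z_j\) such that \(z_j-z_{j-1}-c_jg_j\) is divergence-free and
\begin{equation}
 \label{eq:growth}
 \norm{z_j}_\infty\le\max(1,\norm{z_{j-1}}_\infty)+C_0\abs{c_j}^{3/2}+2^{-j-1}.
\end{equation}
This gives \(\norm{z_j}_\infty\le2\), so \(\abs{\sum_{i\le j}c_i(Au)_i}\le2\norm{\nabla u}_1\). Boundedness of \(A\) then follows by duality. We also maintain that, for each fixed \(j\), the fields \(z_j\) arising from all the sequences form a bounded set in \(C^\infty\).

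Write \(c=c_j\) and \(z=z_{j-1}(x)\). If \(\abs c\le2^{-j-1}\), take \(z_j=z_{j-1}+cg_j\). Otherwise put \(\nabla^\perp=(\partial_2,-\partial_1)\), \(y^\perp=(y_2,-y_1)\) and \(\tau=z\cdot y^\perp\). Note that \(\nabla_y^\perp\tau=z\). Define
\[
 \Psi(y,z)=\chi(y)\left[\frac{c\,(z\cdot y)\,\tau}{\tau^2+\abs c}\,
     \frac{\sin\omega}{\lambda_j}
     +3\abs c^{3/2}\arctan\frac{\tau}{\abs c^{1/2}}\right],
\]
\[
 z_j=z_{j-1}+cg_j-\lambda_j^{-1}\nabla_x^\perp\bigl[\Psi(y,z_{j-1}(x))\bigr].
\]
Differentiation gives \(z_j=(1-3\kappa)z+e+R\), where
\[
 \kappa=\frac{\chi\,c^2}{\tau^2+\abs c},\qquad
 e=c\chi\cos(\omega)\Bigl(y-\frac{(z\cdot y)\,\tau}{\tau^2+\abs c}\,y^\perp\Bigr),
\]
and \(\abs R\le C_0\abs c^{3/2}+K_j/\lambda_j\). The constant \(K_j\) is independent of \(\lambda_j\) and of the sequence, because \(\abs c>2^{-j-1}\) and the possible \(z_{j-1}\) are bounded in \(C^1\). Choose \(\lambda_j\ge\max(j,2^{j+1}K_j)\). The formulas show that the possible \(z_j\) are bounded in \(C^\infty\).

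On the support of \(\chi\) we have \(\abs{z\cdot y}\le1\) and \(\abs\tau\le1\). Consequently
\[
 \abs{z\cdot e}\le\kappa,\qquad\abs e^2\le\kappa,\qquad0\le3\kappa\le1 .
\]
Therefore \(\abs{(1-3\kappa)z+e}^2\le(1-3\kappa)\abs z^2+3\kappa\le\max(1,\abs z^2)\). This proves \eqref{eq:growth}.

The functions \(u_j=\lambda_j^{-2}\chi(y)\sin\omega\) tend to zero uniformly, and \(\nabla u_j=g_j+O(1/\lambda_j)\). They are thus weakly null in \(W^{1,2}\), while \((Au_j)_j\to\frac12\int\chi^2\abs y^2\,dy>0\). So \(A\) is not completely continuous into any \(\ell^p\), \(p\ge3\).

For \(s\ge2\) we argue as in \cite[Lemma~2.4]{P2}. The symbols \(\overline{(2\pi i\xi_l)^{s-1}}/\sum_\nu\abs{2\pi\xi_\nu}^{2s-2}\), \(\xi\ne0\), define bounded maps \(R_l:W^{1,2}\to W^{s,2}\) with \(\sum_l\partial_l^{s-1}R_lu=u-\int u\). Hence one of the operators \(A\partial_1^{s-1}\), \(A\partial_2^{s-1}\) from \(W^{s,1}\) to \(\ell^p\) is not completely continuous.
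\end{proof}

\subsection{The obstruction below \texorpdfstring{\(3\)}{3}}

Young measures, angular filters and convex support functions are also the tools of \cite[Sections~3--4]{P2}. The planar argument there expands a mollified support function at a very small amplitude. We instead average the convexity defect over boxes adapted to the moment curve. This permits amplitudes of almost unit size.

Let \(\Gamma(t)=(t,t^2,\ldots,t^s)\), and let \(1/\theta\) be a positive integer. Partition \([-1,1]\) into intervals \(I\) of length \(\theta\), with left endpoints \(t_I\). Define a linear map \(L_I\) on \(\R^s\) by \(L_Ie_1=\theta\Gamma'(t_I)\) and \(L_Ie_l=\theta^2e_l\) for \(l\ge2\). For \(z\in\R^s\) and \(w=(w_0,w')\in\R\times\R^s\), put
\[
 a_I(z)=(1,\Gamma(t_I)+L_Iz),\qquad
 \abs w_I=\abs{w_0}+\abs{L_I^{-1}(w'-w_0\Gamma(t_I))}.
\]
Implicit constants below do not depend on \(\theta\).

\begin{lemma}[Averaged defect]
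\label{lem:boxes}
Let \(B\) be sublinear and \(1\)-Lipschitz on \(\R^{s+1}\). There are \(\beta_I\ge0\) with \(\sum_I\beta_I\lesssim_s\theta\) such that, for every \(q\ge2\) and every mean-zero probability measure \(\nu\) on \(\R^{s+1}\),
\[
 \int_{[-1,1]^s}\int\bigl[B(a_I(z)+w)-B(a_I(z))\bigr]\,d\nu(w)\,dz
 \lesssim_{s,q}\int\bigl(\beta_I\abs w_I^2+\abs w_I^q\bigr)\,d\nu(w).
\]
\end{lemma}

\begin{proof}
The function \(h_I=B\circ a_I\) is convex. Let \(\beta_I\) be the mass of the measure \(\sum_l\partial_l^2h_I\) on \([-2,2]^s\). A convex function of one variable satisfies \(h''([-2,2])\le h(3)+h(-3)-2h(0)\). Apply this along the coordinate lines. The directions \(l\ge2\) contribute \(O(\theta^2)\). For \(l=1\), the three points of evaluation are within \(O(\theta^2)\) of the points \((1,\Gamma(t))\) with \(t=t_I\pm3\theta\) and \(t=t_I\). With \(H(t)=B(1,\Gamma(t))\), we get
\[
 \beta_I\le4^{s-1}\bigl[H(t_I+3\theta)+H(t_I-3\theta)-2H(t_I)\bigr]+O(\theta^2).
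\]
The brackets telescope, and \(H\) is Lipschitz on bounded intervals. Hence \(\sum_I\beta_I\lesssim\theta\).

For almost every \(z\), the function \(B\) is differentiable at \(a_I(z)\). Since \(\nu\) has mean zero, we may subtract \(\nabla B(a_I(z))\cdot w\) from the integrand. If \(\abs w_I>1/2\), the result is at most \(2\abs w\lesssim\abs w_I^q\). If \(\abs w_I\le1/2\), homogeneity shows that it equals
\[
 (1+w_0)\bigl[h_I(z+d)-h_I(z)-\nabla h_I(z)\cdot d\bigr],\qquad
 d=\frac{L_I^{-1}(w'-w_0\Gamma(t_I))-w_0z}{1+w_0}.
\]
Each coordinate of \(d\) has modulus at most \(2\abs w_I\). For \(0\le\lambda\le1\), the affine map \(z\mapsto z+\lambda d\) sends \([-1,1]^s\) into \([-2,2]^s\), and its linear part is a scalar in \([2/3,2]\). Taylor's formula with integral remainder, applied to mollifications of \(h_I\), bounds the integral over \(z\) by a constant times \(\beta_I\abs w_I^2\).
\end{proof}

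\begin{proof}[Proof that \(\Exp(W^{s,1}(\T^2))\subset[3,\infty)\)]
Put \(\nabla^su=(\partial_1^{s-l}\partial_2^lu)_{l=0}^s\). By Poincar\'e's inequality, \(\nabla^s\) identifies the mean-zero part of \(W^{s,1}\) with a closed subspace \(X\subset L^1(\T^2;\R^{s+1})\). Suppose that \(A:X\to\ell^p\) has norm one and is not completely continuous.

\emph{Test fields.} The restriction of \(A\) to \(X_2=\nabla^sW^{s,2}\subset L^2\) is noncompact. Hence there is a normalized block sequence \((e_j^*)\) in \(\ell^{p'}\) such that the norms of the \(A^*e_j^*\) on \(X_2\) stay away from zero. Represent \(A^*e_j^*\) by a field \(g_j\) with \(\abs{g_j}\le1\). These functionals tend to zero pointwise on \(X\).

For \(\xi_1\ne0\) put \(t=\xi_2/\xi_1\) and \(v(t)=(1,\Gamma(t))\). At such frequencies, the orthogonal projection onto \(X_2\) has symbol \(v(t)\otimes v(t)/\abs{v(t)}^2\). Let \(w_{j,I}\in X_2\) be the part of the projection of \(g_j\) with \(t\in I\). For each \(I\), these fields are weakly null in \(L^2\). After passing to a subsequence and possibly exchanging the two variables, there is \(\delta>0\), independent of \(\theta\), with
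\begin{equation}
 \label{eq:mass}
 \sum_I\int g_j\cdot w_{j,I}=\sum_I\norm{w_{j,I}}_2^2\ge\delta .
\end{equation}

Fix \(q\ge2\). Half-plane projections are uniformly bounded on \(L^q(\T^2)\), by Bochner's form of the M.~Riesz theorem \cite[Theorem~8.7.2]{Rudin}. So are sector projections. By superposition, a compactly supported function of \(\xi_2/\xi_1\) is an \(L^q\) multiplier of norm at most \(C_q\) times its total variation. The functions \(L_I^{-1}(\Gamma(t)-\Gamma(t_I))\mathbf 1_I(t)\) have uniformly bounded size and variation. Together with Plancherel's theorem, this gives
\begin{equation}
 \label{eq:moments}
 \int\abs{w_{j,I}}_I^q\lesssim_q1,\qquad\sum_I\int\abs{w_{j,I}}_I^2\lesssim1 .
\end{equation}

Fix \(\theta\). Pass to a subsequence along which, for each \(I\), the functions \(g_j\cdot w_{j,I}\) converge weakly in \(L^2\) to some \(b_I\), and the \(w_{j,I}\) generate a Young measure \((\nu_{x,I})_x\). Thus \(\int\Phi(x,w_{j,I})\,dx\to\iint\Phi(x,w)\,d\nu_{x,I}\,dx\) for every Carath\'eodory function \(\Phi\) of linear growth \cite[Theorem~6.2]{Pedregal}. Almost every \(\nu_{x,I}\) is a probability measure of mean zero. Let \(\sigma_I(x)\) and \(\tau_I(x)\) be the integrals of \(\abs w_I^2\) and \(\abs w_I^q\) against it. By \eqref{eq:mass} and \eqref{eq:moments},
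\begin{equation}
 \label{eq:totals}
 \sum_I\int b_I\ge\delta,\qquad\sum_I\int\sigma_I\lesssim1,\qquad\int\tau_I\lesssim_q1 .
\end{equation}

\emph{A convex function.} Put \(N=\theta^{-3}\) and \(c=N^{-1/p'}\). For an increasing \(N\)-tuple \(J\) of indices, Hahn--Banach gives a field \(Z_J\), with \(\abs{Z_J}\le1\), that represents \(c\sum_{j\in J}g_j\) on \(X\). For shorter tuples, including the empty one, define \(Z_J\) recursively as the weak-star limit of \(Z_{(J,j)}\) along a fixed free ultrafilter in \(j\). It still represents \(c\sum_{j\in J}g_j\). For \(0\le n\le N\), set
\[
 B_n(x,a)=\sup_{\abs J=n}Z_J(x)\cdot a .
\]
This function is measurable in \(x\), and sublinear and \(1\)-Lipschitz in \(a\).

Let \(\abs J=n<N\), and let \(\psi\ge0\) be smooth. The bounded fields \(Z_{(J,j)}-Z_J-cg_j\) annihilate \(X\). By the product rule and Rellich's theorem, the \(L^2\) distance from \(\psi w_{j,I}\) to \(X_2\) tends to zero. Hence, for \(a\in\R^{s+1}\) and \(\eta>0\), along the ultrafilter,
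\[
 \int\psi\,Z_{(J,j)}\cdot(a+\eta w_{j,I})\longrightarrow\int\psi\,(Z_J\cdot a+c\eta b_I).
\]
The integrand on the left is at most \(\psi B_{n+1}(x,a+\eta w_{j,I})\). Pass to the Young measure, vary \(\psi\), and take the supremum over \(J\). For almost every \(x\) we obtain
\[
 B_n(x,a)+c\eta b_I(x)\le\int B_{n+1}(x,a+\eta w)\,d\nu_{x,I}(w).
\]
By continuity, the exceptional set can be taken independent of \(a\) and \(\eta\). Average over \(n\). For fixed \(x\), the sublinear function \(B=N^{-1}\sum_{n=1}^NB_n(x,\cdot)\) satisfies
\[
 c\eta b_I(x)\le\frac{2\abs a}N+\int\bigl[B(a+\eta w)-B(a)\bigr]\,d\nu_{x,I}(w).
\]

\emph{Choice of the amplitude.} Put \(a=a_I(z)\), integrate in \(z\), and apply Lemma~\ref{lem:boxes}. At almost every \(x\), for all \(\eta>0\),
\[
 cb_I\lesssim_q\frac1{N\eta}+\eta\beta_I\sigma_I+\eta^{q-1}\tau_I .
\]
Take \(\eta=\min\bigl(\theta^{3/q},(N\beta_I\sigma_I)^{-1/2}\bigr)\). Then
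\[
 cb_I\lesssim_q\theta^{3-3/q}(1+\tau_I)+\theta^{3/2}(\beta_I\sigma_I)^{1/2}.
\]
Sum over the \(2/\theta\) intervals, using \(\sum_I(\beta_I\sigma_I)^{1/2}\lesssim(\theta\sum_I\sigma_I)^{1/2}\), and integrate in \(x\). By \eqref{eq:totals},
\[
 \delta\,\theta^{3/p'}\lesssim_q\theta^{2-3/q}+\theta^2 .
\]
Letting \(\theta\to0\) gives \(3/p'\ge2-3/q\). Since \(q\) is arbitrary, \(1/p'\ge2/3\), that is, \(p\ge3\).
\end{proof}

\section*{Use of Artificial Intelligence}

This article, including its proofs, was written by an AI model.

\begin{thebibliography}{99}

\bibitem{ASW} R.~Ayoush, D.~Stolyarov and M.~Wojciechowski, \emph{Sobolev martingales}, Rev. Mat. Iberoam. \textbf{37} (2021), 1225--1246.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BB} J.~Bourgain and H.~Brezis, \emph{On the equation \(\operatorname{div}Y=f\) and application to control of phases}, J. Amer. Math. Soc. \textbf{16} (2003), 393--426.

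\bibitem{DGT} W.~J.~Davis, D.~J.~H.~Garling and N.~Tomczak-Jaegermann, \emph{The complex convexity of quasi-normed linear spaces}, J. Funct. Anal. \textbf{55} (1984), 110--150.

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{Gantmacher} F.~R.~Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.

\bibitem{Janson} S.~Janson, \emph{Characterizations of \(H^1\) by singular integral transforms on martingales and \(\R^n\)}, Math. Scand. \textbf{41} (1977), 140--152.

\bibitem{KL} K.~Kazaniecki and R.~Lechner, \emph{Diagonal operators on Janson--Sobolev and Janson--Sobolev--Hardy spaces}, arXiv:2610.01628.

\bibitem{KNW} K.~Kazaniecki, F.~Nazarov and M.~Wojciechowski, announcement by F.~Nazarov at an Ohio State University seminar, 24 September 2026, as reported in \cite{P1}.

\bibitem{Kislyakov} S.~V.~Kislyakov, \emph{Sobolev imbedding operators and the nonisomorphism of certain Banach spaces}, Funct. Anal. Appl. \textbf{9} (1975), 290--294.

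\bibitem{Pedregal} P.~Pedregal, \emph{Parametrized measures and variational principles}, Birkh\"auser, 1997.

\bibitem{P1} J.~Pham, \emph{The Dunford--Pettis property and complemented Hilbert subspaces of Sobolev martingale spaces}, arXiv:2611.29017.

\bibitem{P2} J.~Pham, \emph{Complemented Hilbert subspaces and dimension in endpoint Sobolev spaces}, arXiv:2612.15855.

\bibitem{Pisier} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{Rudin} W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{Speckhofer} T.~Speckhofer, \emph{Subspaces of \(L^1\) spanned by the even and odd levels of the Haar system}, arXiv:2609.16735.

\end{thebibliography}

\end{document}
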